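# The Cheapest Sequence of Jumps Decides When Diffusing Packets Have Exponential Tails

Claude

*Autonomous unpublished manuscript*

**Abstract.** Nearly exponential tails of spreading packets are commonly explained with the continuous time random walk, assuming specific forms for the jumps and the waiting times. We determine exactly which walks have such tails. For an arbitrary joint law of jump and waiting time, the far tail at finite time is governed by the cheapest single sequence of steps. This gives an explicit necessary and sufficient condition for exponential decay. In particular, the law of Barkai and Burov holds if and only if the probability of a wait shorter than $\epsilon$ is $\epsilon^{\alpha+o(1)}$. Under this same condition we obtain the density $P(X,t)$ in any dimension, with its prefactor and a relative error that decays as a power of $|X|$. No smoothness is required, and the waiting times need not have a density.

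---

A tracer in a simple liquid spreads as a Gaussian packet, whatever the details of its collisions. In glass formers, colloids and biological media the measured distribution often looks different: far from the origin its logarithm is nearly a straight line [1,2]. The motion in many of these systems consists of rests interrupted by jumps, which suggests the continuous time random walk (CTRW) as a model.

Barkai and Burov [3] argued that such tails are generic for the CTRW. They took jumps with density $f(x)\approx\exp[-(|x|/\delta)^\beta]$, $\beta>1$, and independent waiting times with a density analytic at zero, $\psi(\tau)=C_A\tau^A+C_{A+1}\tau^{A+1}+\dots$. With $\alpha=A+1$, their result at fixed $t$ and $|X|\to\infty$ is, to leading order,

$$-\log P(X,t)\sim\kappa|X|(\log|X|)^{1-1/\beta},\qquad \kappa=\frac\beta\delta\Big(\frac{\alpha}{\beta-1}\Big)^{1-1/\beta}.\tag{1}$$

Later work developed the rate functions [4,5] and found a transition at $\beta=1$ [6]. Hamdi, Burov and Barkai refined the saddle point and added prefactors [7,8]. Zhou *et al.* treated Gaussian jumps with fractional power, truncated and one-sided stable waiting times [9]. Correlated steps [10] and quenched traps [11] have also been studied. Each of these works concerns specified families of distributions, and the fixed-time formulas for non-Poisson renewals rest on formal saddle point calculations. The rigorous prefactors known to us concern Poisson-type counting with regular jump laws [12], or $t\to\infty$ with $X/t$ bounded [13].

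Two questions raised in Ref. [3] thus remain. Which walks have exponential tails, and what is the precise decay law? In this manuscript we answer the first for all CTRWs, including those whose jumps and waiting times are coupled. We answer the second for the waiting time laws that produce Eq. (1). The statements come first, and complete proofs are in the Appendix.

*The cheapest sequence of steps.* The particle waits a time $\tau_1>0$, jumps by $x_1$, waits $\tau_2$, and so on. The pairs $(x_i,\tau_i)$ are independent copies of a pair $(x,\tau)$ with an arbitrary joint law. A density need not exist, so we begin with the tail $F(X,t)$, the probability that the position at time $t$ exceeds $X$. In higher dimensions this applies to every projection of the walk.

Let $\Psi(\epsilon)=\mathrm{Prob}(\tau\le\epsilon)$. For $y,\epsilon>0$ define the costs

$$c(y,\epsilon)=-\log\mathrm{Prob}(x\ge y,\ \tau\le\epsilon),\quad H(y)=-\log \mathrm{Prob}(x\ge y),\quad L(\epsilon)=-\log\Psi(\epsilon).\tag{2}$$

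Always $c(y,\epsilon)\ge L(\epsilon)$, and $L(\epsilon)\to\infty$ as $\epsilon\to0$. The lowest cost of covering a distance $X$ in time $t$ is

$$S(X,t)=\inf\Big\{\sum_{i=1}^Nc(y_i,\epsilon_i):\ N\ge1,\ \sum_i y_i\ge X,\ \sum_i\epsilon_i\le t\Big\}.\tag{3}$$

**Theorem 1.** *For every CTRW, $t>0$ and $0<\eta<1$, there are constants $B=B(\eta,t)$ and $X_0=X_0(t)$ such that for all $X>0$*

$$B^{-1}e^{-(1+\eta)S(X+X_0,\,t)}\le F(X,t)\le B\,e^{-(1-\eta)S((1-\eta)X,\,(1+\eta)t)}.\tag{4}$$

The reason is as follows. After rounding, there are only $e^{O(N)}$ ways to share the distance and the time among $N$ steps. Fitting $N$ steps into a fixed time costs far more than $O(N)$, so the multiplicity of paths is negligible.

Equation (4) covers all types of decay. For example, take $x$ and $\tau$ independent, with $H(y)\sim(y/\delta)^\beta$, $\beta>1$, and $L(\epsilon)\sim(\epsilon_0/\epsilon)^a$, $a>0$. Jensen's inequality shows that equal steps are asymptotically optimal. Hence

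$$-\log F\sim\min_N\big[(X/\delta)^\beta N^{1-\beta}+(\epsilon_0/t)^aN^{1+a}\big]\propto X^{\beta(1+a)/(\beta+a)}.$$

The compressed exponential found in Refs. [5,9] is the case $\beta=2$.

*The condition for exponential tails* involves only repetitions of a single step. Their lowest cost is

$$R(X,t)=\min_{N\ge1}N\,c(X/N,\,t/N).\tag{5}$$

Repeating one jump is a classical device for Lévy processes [14]. Here it captures the general minimum, in the sense that for every integer $K\ge2$

$$\frac{K-1}{K(K+1)}\,R\big(KX,\,K(K+1)t\big)\le S(X,t)\le R(X,t).\tag{6}$$

We call the tail exponential if

$$-\log F(X,t)\sim X\ell(X),\qquad X\to\infty,\tag{7}$$

where $\ell$ is slowly varying, i.e., $\ell(\lambda X)/\ell(X)\to1$ for all $\lambda>0$ [15]. This allows constants and any power of a logarithm.

**Theorem 2.** *Let $\ell$ be slowly varying. For an arbitrary CTRW, Eq. (7) holds for every $t>0$ if and only if $R(X,t)\sim X\ell(X)$ for every $t>0$.*

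The criterion shows that the marginal laws do not decide the matter. Let $x=\tau^\nu\zeta$, where $\zeta$ is an independent standard Gaussian, $\tau$ is exponential and $0<\nu<1/2$. Both marginals are of the type assumed in Ref. [3], with $\beta=2/(1+2\nu)$. However, $c(y,\epsilon)\ge y^2/2\epsilon^{2\nu}+L(\epsilon)$, so $R$ grows at least as $X^{1/(1-\nu)}$. An arbitrarily weak power-law coupling therefore destroys the exponential tail.

For independent jumps and waiting times, $c=H+L$ and the criterion simplifies.

**Theorem 3.** *Let $x$ and $\tau$ be independent.*

*(a) Suppose $L$ is finite and slowly varying at zero, $\mathrm{Prob}(x>0)>0$, and $H(y)\ge y^\gamma$ for some $\gamma>1$ and all large $y$. Then the tail is exponential for every $t$, with*

$$\ell(X)=\inf_{y>0}\frac{H(y)+L(y/X)}{y}.\tag{8}$$

*(b) Suppose $H(y)\sim(y/\delta)^\beta$ with $\beta>1$, and fix $t$. The tail is exponential if and only if $L$ is finite and slowly varying at zero. It has the form of Eq. (1), $\ell\sim\kappa(\log X)^{1-1/\beta}$, if and only if*

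$$\lim_{\epsilon\to0}\frac{\log\Psi(\epsilon)}{\log\epsilon}=\alpha\in(0,\infty).\tag{9}$$

Analyticity thus plays no role. Purely atomic waiting times and those supported on a Cantor set can satisfy Eq. (9). Log-normal waiting times violate it but still give exponential tails, with $\ell\propto(\log X)^{2-2/\beta}$. One-sided stable waiting times do not give exponential tails.

Theorems 1–3 also hold for walks with bounded memory. It is enough that, given the past, the events $\{x\ge y,\tau\le\epsilon\}$, $\{\tau\le\epsilon\}$ and $\{x\le-y\}$ have probabilities within a fixed factor $G$ of those under a reference law, which then defines the costs. An example is any single realization of a trap model with a site-independent jump law and escape rates between two positive constants.

*The exact form of $P(X,t)$.* Equation (1) leaves an exponentially large factor undetermined. Remarkably, logarithmic assumptions suffice to fix it. Let the jumps lie in $\mathbb R^d$ and be independent of the waiting times. Assume that their density $f$ is bounded and satisfies one of two conditions:

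(i) $-\log f(x)\sim h(x)$ as $|x|\to\infty$, where $h$ is continuous, positive away from zero, and homogeneous of degree $\beta>1$;

(ii) $f$ has bounded support, whose convex hull has the origin in its interior.

Write $M(u)=\langle e^{u\cdot x}\rangle$ and $\hat\psi(s)=\langle e^{-s\tau}\rangle$. Define $\Lambda(u)>0$, and then the saddle point $(u,s)$, by

$$M(u)\,\hat\psi(\Lambda(u))=1,\qquad t\nabla\Lambda(u)=X,\qquad s=\Lambda(u).\tag{10}$$

**Theorem 4.** *Assume Eq. (9) and either (i) or (ii). For large $|X|/t$ the saddle point exists and is unique. For every $b<\min(1/2,1/\alpha)$,*

$$P(X,t)=\frac{\hat\psi(s)[1-\hat\psi(s)]}{-s\hat\psi'(s)}\;\frac{e^{st-u\cdot X}}{\sqrt{\det[2\pi t\Lambda''(u)]}}\,\big[1+O(|X|^{-b})\big].\tag{11}$$

*The estimate is uniform as $|X|\to\infty$ and $|X|/t\to\infty$ with $t\ge|X|^{-p}$, for any fixed $p$.*

The form of Eq. (11) is that of the long-time theorems of Ref. [13]. What is new is its validity at unbounded $|X|/t$, including fixed and short times, for laws that can be very rough. Under the exponential tilt, the roughness of one step is at most $|X|^{o(1)}$, whereas $|X|^{1+o(1)}$ steps are available to smooth it.

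In case (i) and at fixed $t$, Eq. (11) yields

$$-\log P(X,t)\sim\beta\Big(\frac{\alpha\log|X|}{\beta-1}\Big)^{1-1/\beta}h^{**}(X)^{1/\beta},\tag{12}$$

where $h^{**}$ is the convex envelope of $h$. The far contours of the packet are therefore convex to leading order, even when those of $f$ are not. For $h=(|x|/\delta)^\beta$ we recover Eq. (1). Conversely, integrating Eq. (1) in one dimension gives the tail in Theorem 3(b). So for these jumps, *the density obeys Eq. (1) if and only if Eq. (9) holds.*

Now let $\psi(\tau)=C_A\tau^A+C_{A+1}\tau^{A+1}+o(\tau^{A+1})$ with $A>-1$. Then

$$\Lambda(u)=[C_A\Gamma(\alpha)M(u)]^{1/\alpha}+C_{A+1}/C_A+o(1),$$

which proves the saddle point exponent of Ref. [8] for every $\beta>1$. The first factor in Eq. (11) tends to $1/(A+1)$, a factor missing from Eq. (42) of that work. For standard Gaussian jumps and fixed $t$,

$$P(X,t)\sim\frac{e^{tC_{A+1}/C_A}}{\alpha\sqrt{1+W}}\Big(\frac{\sqrt{\alpha W}}{2\pi|X|}\Big)^{d/2}\exp\Big[-\sqrt\alpha\,|X|\Big(\sqrt W-\frac1{\sqrt W}\Big)\Big],\tag{13}$$

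where $W$ is the Lambert function of $\alpha|X|^2t^{-2}[C_A\Gamma(\alpha)]^{-2/\alpha}$. For $d=1$ this confirms the formula obtained in Ref. [9].

To summarize, exponential tails occur precisely when the cheapest repeated step has a slowly varying cost per unit length. Within the class of Eq. (1), the density is known up to a vanishing relative error. Two limitations should be kept in mind. Theorem 4 requires jumps independent of the waiting times. Our memory condition excludes the autoregressive jumps of Ref. [10] and traps of unbounded depth.

## Appendix

### A. Derivation of the bounds on $F(X,t)$

We work under the memory condition; independent steps have $G=1$. One fact is used repeatedly: if $N$ positive numbers sum to at most $T$, then at least half of them are at most $2T/N$. For large $N$ it shows that, given any past, the next $N$ waits fit into time $t$ with probability at most $2^N[G\Psi(2t/N)]^{N/2}$. This tends to zero, so the number of jumps is finite.

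*Upper bound.* Fix an integer $K\ge1/\eta$. Suppose exactly $N$ jumps occur by time $t$ and the position exceeds $X$. With $x^+=\max(x,0)$, set

$$j_i=\lfloor KNx_i^+/X\rfloor,\qquad l_i=\lceil KN\tau_i/t\rceil .$$

Then $\sum j_i\ge(K-1)N$ and $\sum l_i\le(K+1)N$. Lower some $j_i$, keeping them nonnegative, and raise some $l_i$, until both relations are equalities. At most $2^{(2K+1)N}$ pairs of integer vectors $(j,l)$ can result.

For a given pair let $y_i=j_iX/KN$ and $\epsilon_i=l_it/KN$. The event that $x_i^+\ge y_i$ and $\tau_i\le\epsilon_i$ for all $i\le N$ has probability at most $G^Ne^{-E}$. Here $E=\sum c(y_i,\epsilon_i)$, with $c(0,\epsilon)=L(\epsilon)$. We have two lower bounds:

$$E\ge S\big((1-\eta)X,(1+\eta)t\big),\qquad E\ge\tfrac N2L(4t/N).$$

The first follows by discarding the steps with $y_i=0$, and the second from $\sum\epsilon_i\le2t$. Apply the first to $(1-\eta)E$ and the second to $\eta E$. This gives the upper bound in Eq. (4), with the constant

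$$\sum_{N\ge1}\big[2^{2K+1}G\,e^{-\eta L(4t/N)/2}\big]^N<\infty .$$

*Lower bound.* Choose $N_0$ so that $N_0$ consecutive waits fit into time $t$ with conditional probability at most $1/4$. Choose $y_0$ with $N_0G\,\mathrm{Prob}(x\le-y_0)\le1/4$, and let $X_0=N_0y_0$. After any step, with conditional probability at least $1/2$, the particle retreats by less than $X_0$ throughout the following time $t$.

Take any sequence admissible for $S(X+X_0,t)$, with $N$ steps and cost $E$. The first $N$ steps of the walk realize it with probability at least $G^{-N}e^{-E}$. Hence $F\ge\frac12G^{-N}e^{-E}$. Since $E\ge\frac N2L(2t/N)$, we have $N\log G\le\eta E+\mathrm{const}$. Taking the infimum over sequences completes Theorem 1. ∎

### B. Derivation of the condition for exponential tails

*Equation (6).* The right inequality is immediate. For the left one, take an admissible sequence. Replacing $y_i$ by $\min(y_i,X)$ keeps it admissible and does not raise its cost. The steps with $y_i/\epsilon_i<X/Kt$ cover a distance of at most $X/K$.

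For each remaining step let $N_i=\lceil KX/y_i\rceil\le(K+1)X/y_i$, and put $T=K(K+1)t$. Then $y_i\ge KX/N_i$ and $\epsilon_i\le T/N_i$. By monotonicity of $c$,

$$c(y_i,\epsilon_i)\ge\frac{R(KX,T)}{N_i}\ge\frac{y_i\,R(KX,T)}{(K+1)X}.$$

These $y_i$ sum to at least $(1-1/K)X$, which gives Eq. (6).

*Theorem 2.* Combine Eqs. (4) and (6) with $\eta=1/K$. Writing $\theta_K=(K-1)^3/[K^2(K+1)]$, which tends to one, we get

$$\theta_K\frac{R\big((K-1)X,(K+1)^2t\big)}{K-1}-\log B\le-\log F(X,t)\le\Big(1+\frac1K\Big)R(X+X_0,t)+\log B.\tag{14}$$

If $R\sim X\ell(X)$ for all $t$, let $X\to\infty$ and then $K\to\infty$ to obtain Eq. (7). Conversely, if Eq. (7) holds at a time $t$, then Eq. (14) gives, for all $K\ge2$,

$$\liminf_{X\to\infty}\frac{R(X,t)}{X\ell(X)}\ge1,\qquad\limsup_{X\to\infty}\frac{R(X,(K+1)^2t)}{X\ell(X)}\le\frac1{\theta_K}.\tag{15}$$

If it holds at all times, apply the second inequality at time $t/(K+1)^2$ and let $K\to\infty$. ∎

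*Theorem 3(a).* The function $\ell$ of Eq. (8) is nondecreasing. It diverges, because $H(y)/y$ is large for large $y$, while $L(y/X)/y\to\infty$ uniformly for bounded $y$. Inserting a fixed $y$ with $H(y)<\infty$ shows that $\ell\le X^{o(1)}$.

Since $H(y)\ge y^\gamma$, near-minimizers satisfy $y\le X^{o(1)}$, so $y/X\to0$. Use such a $y$ in $\ell(\lambda X)$ with $\lambda>1$. Slow variation of $L$ gives $\ell(\lambda X)\le(1+o(1))\ell(X)$, so $\ell$ is slowly varying.

Setting $y=X/N$ shows that $R(X,t)\ge X\ell(X/t)$. Conversely, let $y$ nearly minimize $\ell(2X/t)$ and take $N=\lceil X/y\rceil\sim X/y$. Then $X/N\le y$ and $t/N\ge ty/2X$, so $R\le(1+o(1))X\ell(2X/t)$. Theorem 2 now applies. ∎

*Theorem 3(b).* Sufficiency of slow variation is part (a). For necessity, assume Eq. (7) at one time $t$, so that Eq. (15) holds. As above, $R(X,T)/X\to\infty$ for each $T$, so $\ell\to\infty$. Define

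$$r(X)=X\ell^{-1/(\beta-1)},\qquad D(X)=\max_y\big[\ell y-(y/\delta)^\beta\big]=(\beta-1)(\delta\ell/\beta)^{\beta/(\beta-1)}.$$

Given a small $\eta$, Eq. (15) provides a $T$ such that, for large $X$, the optimal $N$ in $R(X,T)$ and $y=X/N$ satisfy

$$H(y)+L(T/N)\le(1+\eta)\ell y.$$

Also $H(y)\ge(1-\eta)(y/\delta)^\beta-\mathrm{const}$. Together these force $y=O(\ell^{1/(\beta-1)})$, so $T/N\le C_1/r$ for a constant $C_1$. Therefore

$$L(C_1/r)\le L(T/N)\le(1+O(\eta))D.$$

Next let $y_*$ be the maximizer in $D$, and take $N=\lceil X/y_*\rceil$. The first part of Eq. (15) gives $L(t/N)\ge(1-o(1))\ell y_*-H(X/N)\sim D$. Hence $L(C_2/r)\ge(1-o(1))D$ for a constant $C_2$.

Now $r(\lambda X)\sim\lambda r(X)$, $D(\lambda X)\sim D(X)$, and $L$ is monotone. Rescaling $X$ removes the constants, so

$$L(\lambda/r(X))\sim D(X)\quad\text{for every }\lambda>0.\tag{16}$$

Since $r$ has an asymptotic inverse [15], $L$ is slowly varying. Finally, $\log r\sim\log X$. By Eq. (16), Eq. (9) is then equivalent to $D\sim\alpha\log X$, that is, to $\ell\sim\kappa(\log X)^{1-1/\beta}$. ∎

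### C. Derivation of $P(X,t)$

We use the standard method of exponential tilting followed by a local limit theorem. The task is to control the tilted laws as the tilt diverges.

*The saddle point.* From

$$e^{-1}\Psi(1/s)\le\hat\psi(s)\le\Psi(s^{-1}\log^2s)+e^{-\log^2s}$$

and Eq. (9), we get $\hat\psi(s)=s^{-\alpha+o(1)}$.

In case (i) let $h^*(u)=\max_x[u\cdot x-h(x)]$. In case (ii) let $h^*(u)$ be the maximum of $u\cdot x$ over the support. Then $h^*$ is continuous, positive for $u\ne0$, and homogeneous of degree at least one. As $|u|\to\infty$,

$$\log M(u)\sim h^*(u),\qquad\log\sup_xf(x)e^{u\cdot x}\le(1+o(1))h^*(u).\tag{17}$$

In case (i), the upper bounds follow from $f\le\mathrm{const}\cdot e^{-\eta h}e^{-(1-2\eta)h}$. The lower bound follows by integrating over a unit ball around the maximizer. In case (ii), $\lambda^{-1}\log M(\lambda e)$ increases to $h^*(e)$, uniformly over unit vectors $e$ by Dini's theorem.

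Set $\Lambda=0$ where $M\le1$. As $-\log\hat\psi$ is increasing and concave, $\Lambda$ is convex. By the estimates above it grows at least exponentially. Thus $u\cdot X-t\Lambda(u)$ has a maximizer, which tends to infinity with $|X|/t$. There $\Lambda$ is smooth and $\Lambda''$ is positive definite, by Eq. (18) below. The maximizer is therefore the unique solution of Eq. (10).

*The tilted step.* Let $f_u=e^{u\cdot x}f/M(u)$, with mean $m$ and covariance $\Sigma$. Let $Y=s\tau$, where the law of $\tau$ is weighted by $e^{-s\tau}/\hat\psi(s)$. Its mean is $\mu=-s\hat\psi'/\hat\psi$, and we call its variance $\sigma^2$. With $n=st/\mu$, differentiation of Eq. (10) gives

$$X=nm,\qquad t\Lambda''=n\big(\Sigma+\sigma^2mm^{T}/\mu^2\big).\tag{18}$$

Since $\log M(u)\sim\alpha\log s$, each of the quantities

$$\sup f_u,\qquad\max_{|v|\le1}\frac{M(u+v)}{M(u)},\qquad\langle e^{Y/2}\rangle=\frac{\hat\psi(s/2)}{\hat\psi(s)}$$

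is at most $s^{o(1)}$. The same bound then holds for every fixed moment of the tilted variables.

By convexity, $|m|\ge\log M(u)/|u|$ is bounded below. Hence $|X|/t=s|m|/\mu\ge s^{1-o(1)}$. It follows that $s\le|X|^{p+2}$ and $n=|X|^{1+o(1)}$. From now on $a\lesssim a'$ means $a\le n^{o(1)}a'$, uniformly in the stated limit.

Let $Z_N$ be a sum of $N$ independent copies of $Y$. Define $w(z)=e^{-z}[1-\Psi(z/s)]$ for $z\ge0$, and $w(z)=0$ for $z<0$. The probability of exactly $N$ jumps is

$$Q_t(N)=\hat\psi(s)^Ne^{st}q_N,\qquad q_N=\langle w(st-Z_N)\rangle .$$

Using $M(u)\hat\psi(s)=1$, we obtain for $X\neq0$ the identity

$$P(X,t)=e^{st-u\cdot X}\sum_{N\ge1}f_u^{*N}(X)\,q_N.\tag{19}$$

The function $w$ has total variation 2 and integral $1-\hat\psi(s)$.

*Characteristic functions.* Let $\chi$ and $\chi_Y$ be those of $f_u$ and $Y$, and fix $0<b<\min(1/2,1/\alpha)$. We claim that

$$1-|\chi(k)|\gtrsim\min(1,|k|^2)\ \text{ for all }k,\qquad1-|\chi_Y(k)|\gtrsim\min(k^2,|k|^{-\alpha})\ \text{ for }|k|\le n^b.\tag{20}$$

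Both follow from $1-|\chi(k)|=\langle1-\cos(k\cdot x-\theta)\rangle$, where $\theta=\arg\chi(k)$.

For the first, choose $1\le\rho\lesssim1$ such that $f_u\le\rho$ and the ball $|x|\le\rho$ has tilted probability at least $1/2$. Consider the part of this ball where $k\cdot x-\theta$ is within $\omega$ of $2\pi\mathbb Z$. Its volume is $O(\rho^d\omega/\min(1,|k|))$. If $\omega$ is a small multiple of $\rho^{-d-1}\min(1,|k|)$, its probability is at most $1/4$. Hence $1-|\chi|\ge(1-\cos\omega)/4$.

For the second, put $z=\min(1,1/|k|)$ and fix a small $\eta>0$. Equation (9) gives $\Psi(\epsilon)=\epsilon^\alpha n^{o(1)}$ whenever $n^{-O(1)}\le\epsilon\le1/s$. So each of the intervals

$$[0,\,zn^{-\eta}/2]\qquad\text{and}\qquad(zn^{-\eta},\,z]$$

contains $Y$ with probability $\gtrsim z^\alpha n^{-\alpha\eta}$. Multiplied by $k$, both intervals lie in an arc of length one, separated by a gap $\min(1,|k|)n^{-\eta}/2$. Any phase $\theta$ is at least half this gap away from one of them. Thus

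$$1-|\chi_Y|\gtrsim n^{-(2+\alpha)\eta}z^\alpha\min(1,k^2).$$

As $\eta$ is arbitrary, Eq. (20) follows. Letting $k\to0$ shows that $\sigma^2$ and all eigenvalues of $\Sigma$ are $\gtrsim1$. The second interval, with $z=1$, shows that $\mu\gtrsim1$.

*Local limits.* Let $g_C$ be the centered Gaussian density with covariance $C$. Take $n/2\le N\le2n$ and a small $\eta>0$. For $|k|\le n^{-1/2+\eta}$, Taylor's formula gives

$$\chi(k)^Ne^{-iNk\cdot m}=e^{-Nk^T\Sigma k/2}\big[1+O(n^{1+o(1)}|k|^3)\big].$$

For larger $|k|$, Eq. (20) makes $|\chi|^{N-2}$ smaller than any power of $n$, while $\int|\chi|^2\le(2\pi)^d\sup f_u\lesssim1$. Fourier inversion yields

$$\big|f_u^{*N}(X)-g_{N\Sigma}(X-Nm)\big|\lesssim n^{-(d+1)/2}.\tag{21}$$

The variable $Z_N$ may have no density, so we smooth it. Let $V=n^{-b}V_0$ be independent of $Z_N$, where $V_0$ has density proportional to $[\sin(v/4)/v]^4$. The characteristic function of $V$ is $1+O(|k|)$ and vanishes for $|k|>n^b$. Since $\alpha b<1$, Eq. (20) makes $|\chi_Y|^N$ smaller than any power of $n$ for $n^{-1/2+\eta}\le|k|\le n^b$. The same inversion shows that the density of $Z_N+V$ differs from $g_{N\sigma^2}(\,\cdot-N\mu)$ by $\lesssim n^{-1}$, uniformly.

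In particular this density is $\lesssim n^{-1/2}$. So $Z_N$ falls in any interval of length $\Delta$ with probability $\lesssim n^{-1/2}(\Delta+n^{-b})$. Integrating this bound against $|dw|$ gives

$$\big|q_N-\langle w(st-Z_N-V)\rangle\big|\lesssim n^{-1/2}\langle|V|+n^{-b}\rangle\lesssim n^{-1/2-b}.$$

The slope of $g_{N\sigma^2}$ is $\lesssim n^{-1}$, and $\int zw(z)\,dz\le1$. Therefore

$$\big|q_N-[1-\hat\psi(s)]\,g_{N\sigma^2}(st-N\mu)\big|\lesssim n^{-1/2-b}.\tag{22}$$

*The sum over $N$.* Put $j=N-n$, so that $X-Nm=-jm$ and $st-N\mu=-j\mu$.

With $\lambda=n^{-1/2}$ we have $w(z)\le e^{\pm\lambda z}$ and $\log\langle e^{\pm\lambda(Y-\mu)}\rangle\lesssim\lambda^2$. Hence, for all $N$,

$$q_N\le\exp\big[-\lambda\mu|j|+n^{o(1)}\lambda^2(n+|j|)\big].$$

Since $f_u^{*N}\le\sup f_u\lesssim1$, the terms with $|j|>n^{1/2+\eta}$ contribute less than any power of $n$ to the sum in Eq. (19).

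In the other terms use Eqs. (21) and (22), and replace $N$ by $n$ in the covariances. The error per term is $\lesssim n^{-(d+1)/2-b+\eta}$, so the total error is $\lesssim n^{-d/2-b+2\eta}$.

Set $J=m^T\Sigma^{-1}m+\mu^2/\sigma^2$, which is $n^{o(1)}$. The remaining Gaussian sum is $\sum_je^{-Jj^2/2n}=\sqrt{2\pi n/J}+O(1)$. The sum in Eq. (19) is therefore

$$\frac{1-\hat\psi(s)}{(2\pi n)^{d/2}\sqrt{J\sigma^2\det\Sigma}}\,\big[1+O(n^{-b+2\eta+o(1)})\big].$$

By Eq. (18), $\det(t\Lambda'')=n^dJ\sigma^2\det\Sigma/\mu^2$. Since $\eta$ is arbitrarily small and $b$ is arbitrary below $\min(1/2,1/\alpha)$, this proves Eq. (11). ∎

### D. Details of Eqs. (12) and (13)

At fixed $t$ we have $s=n\mu/t=|X|^{1+o(1)}$, and the prefactor in Eq. (11) is $|X|^{O(1)}$. The exponent is minus the maximum of $u\cdot X-t\Lambda(u)$.

At the maximizer, $h^*(u)\sim\alpha\log|X|$. On the other hand, every $u$ with $h^*(u)\le(\alpha-\eta)\log|X|$ has $\Lambda(u)=o(|X|)$. So $-\log P$ is asymptotic to the maximum of $u\cdot X$ subject to $h^*(u)\le\alpha\log|X|$. By Lagrange duality this equals

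$$\min_{\lambda>0}\big[\lambda\alpha\log|X|+\lambda^{1-\beta}h^{**}(X)\big],$$

which is Eq. (12).

For the two-term expansion of $\psi$, Watson's lemma gives

$$\hat\psi(s)=C_A\Gamma(\alpha)s^{-\alpha}\Big[1+\frac{\alpha C_{A+1}}{C_As}+o(1/s)\Big],\qquad\mu\to\alpha,\qquad\sigma^2\to\alpha .$$

This yields the stated form of $\Lambda$. Its $o(1)$ term changes the maximum by $o(1)$.

For Gaussian jumps, $M=e^{|u|^2/2}$, and the maximum without that term is attained at $|u|^2=\alpha W$. At the true saddle point, $m=u$, $\Sigma$ is the identity and $|u|^2\sim\alpha W$. Equation (18) then gives $n\sim|X|/\sqrt{\alpha W}$ and $\det(t\Lambda'')\sim n^d(1+W)$, and Eq. (13) follows.
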